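\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,a4wide}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\ep}{{\varepsilon}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\Ped}{{\mathrm{Ped}}}
\newcommand{\Tl}{T_{\mathrm{lsc}}}
\newcommand{\TG}{T^G_{\mathrm{lsc}}}
\newcommand{\cl}[1]{\overline{\{#1\}}}
\newcommand{\Cs}{{$C^*$-algebra}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
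\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Invariant traces on $C^*$-algebras without ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent R\o rdam proved that if a group $G$ has Monod's fixed-point property for cones, then a $G$-compact \Cs{} with a non-zero locally bounded trace has a non-zero invariant trace. We replace $G$-compactness by the absence of ends in the space of $G$-prime ideals, and local boundedness by subexponential growth. Among countably infinite groups and spectral spaces of $G$-prime ideals we determine exactly the pairs for which the conclusion holds. In particular, R\o rdam's theorem characterizes the fixed-point property for cones, which answers a question of his. We also extend his criterion for the existence of a densely defined trace to $\sigma$-unital exact \Cs s without ends, and we show that there is no Borel criterion in general.
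\end{abstract}

\section{Introduction}

\noindent A supramenable group acting co-compactly on a locally compact Hausdorff space preserves a non-zero Radon measure, \cite{KMR}, while every infinite group has an action that preserves none, \cite[Section 4]{MR}. Some form of compactness is therefore needed to produce invariant measures, and likewise invariant traces. Our aim is to find out how much.

In \cite[Theorem 3.9]{R}, R\o rdam proves the following. Let $G$ be a group with the fixed-point property for cones of Monod, \cite{Monod}, acting on a \Cs{} $\cA$. Suppose that $\cA$ is \emph{$G$-compact}, meaning that no directed family of proper closed invariant ideals has dense union. Then the cone $\Tl(\cA)$ of densely defined lower semi-continuous traces contains a non-zero invariant trace as soon as it contains a non-zero \emph{locally bounded} one, that is, one that is bounded on the orbit of each element of the Pedersen ideal. He also proves, \cite[Theorem 2.15]{R}, that an exact \Cs{} $\cA$ with compact primitive ideal space has $\Tl(\cA)\ne\{0\}$ precisely when $\cA\otimes\cK$ has no full properly infinite projection. He leaves open which groups satisfy the first theorem, and what should replace the second in the non-compact case.

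We show that only special families of ideals can obstruct these theorems. An \emph{end} of $\cA$ is an increasing sequence of proper closed invariant ideals $\cI_n$ with dense union, such that no $\cA/\cI_n$ is the direct sum of two non-zero invariant ideals. The name is borrowed from Freudenthal's ends of a topological space. In Section~\ref{sec:ideals} we prove, for an arbitrary group, that in the absence of ends one can pass from invariant traces on $G$-compact subquotients to an invariant trace on the whole algebra. This extends the second of R\o rdam's theorems (Theorem~\ref{thm:exist}).

Section~\ref{sec:main} contains the extension of the first one, Theorem~\ref{thm:main}. It suffices that $\cA$ is countably generated as a closed invariant ideal and has no ends; both conditions hold when $\cA$ is $G$-compact. If $\cA$ is separable and $G$ is countable, it even suffices that no $G$-prime quotient of $\cA$ has an end. The given trace may grow subexponentially on orbits.

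R\o rdam's hypotheses concern only the group and the lattice of invariant ideals, so one can ask for the weakest hypotheses of this kind. In Section~\ref{sec:spectral} we find them whenever the space of $G$-prime ideals is the spectrum of a countable distributive lattice (Theorem~\ref{thm:exact}). The counterexamples come from refinement monoids, by way of a theorem of Dobbertin. They also show that R\o rdam's theorem holds for a group only if that group has the fixed-point property for cones. For general spaces of $G$-prime ideals we do not obtain a condition that is both necessary and sufficient.

Finally, in Section~\ref{sec:general}, we consider \Cs s that may have ends. The Hahn--Banach theorem gives a criterion for the existence of an invariant trace, which quantifies over all sequences of positive numbers. We show that no Borel condition can take its place, already for AF-algebras and the trivial group.

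\section{Invariant ideals and tracial subquotients}
\label{sec:ideals}

\noindent Groups are discrete, ideals are closed and two-sided unless called algebraic, and compact spaces need not be Hausdorff. Let $\alpha$ be an action of a group $G$ on a \Cs{} $\cA$. As in \cite[Section 2]{R}, we view $\Tl(\cA)$ as the cone of all positive traces on the Pedersen ideal $\Ped(\cA)$, the smallest dense algebraic ideal. It carries the topology of pointwise convergence. Each $\tau\in\Tl(\cA)$ extends uniquely to a lower semi-continuous trace on $\cA^+$. Its kernel $\{x:\tau(x^*x)=0\}$ is an ideal, and $\tau$ descends to the quotient by any ideal contained in the kernel. We write $\TG(\cA)$ for the subcone of invariant traces.

A proper invariant ideal $P$ is \emph{$G$-prime} if $\cI\cap\cJ\subseteq P$ implies $\cI\subseteq P$ or $\cJ\subseteq P$, for all invariant ideals $\cI,\cJ$. The $G$-prime ideals form a sober space $Q=Q(\cA)$, and $\cI\mapsto\{P:\cI\nsubseteq P\}$ identifies the invariant ideals with the open subsets of $Q$. Each locally closed set $Y\subseteq Q$ determines a subquotient $\cA(Y)$, which is $G$-compact if and only if $Y$ is compact. The $G$-prime quotients correspond to the closures of points.

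For $a\in\cA^+$ and $\ep>0$, the set $\{P:\|a+P\|>\ep\}$ is open and corresponds to the invariant ideal generated by $(a-\ep)_+$. The set $\{P:\|a+P\|\ge\ep\}$ is compact. Indeed, it contains the image of the analogous compact subset of $\mathrm{Prim}(\cA)$ under the continuous map $\mathfrak p\mapsto\bigcap_g\alpha_g(\mathfrak p)$, and it lies in every open set containing that image. Hence $Q$ is locally compact. It is $\sigma$-compact if and only if $\cA$ is countably generated as an invariant ideal, and it is second countable if $\cA$ is separable.

A non-zero $G$-compact \Cs{} $\cB$ has an element $e\in\Ped(\cB)^+$ that is \emph{$G$-full}, i.e., generates $\cB$ as an invariant ideal. For any such $e$ and any $a\in\Ped(\cB)^+$ there are $s_1,\dots,s_n\in G$ with
\begin{equation}\label{eq:dom}
\tau(a)\le\sum_{j=1}^n\tau(\alpha_{s_j}(e)),\qquad\tau\in\Tl(\cB),
\end{equation}
by \cite[Corollary 2.5 and Lemma 2.9]{R}. Thus $\{\tau\in\TG(\cB):\tau(e)=1\}$ is a compact convex base of $\TG(\cB)$, possibly empty.

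Call a locally closed set $Y\subseteq Q$ \emph{tracial} if $\TG(\cA(Y))\ne\{0\}$. The empty set is not tracial.

\begin{lemma}\label{lm:basic}
Let $Y\subseteq Q$ be locally closed.
\begin{enumerate}
\item Let $V$ be relatively open in $Y$. If $Y\setminus V$ is tracial, then so is $Y$. If $Y$ is tracial, then so is $V$ or $Y\setminus V$.
\item If $Y$ is compact, then the intersection of a decreasing net of relatively closed tracial subsets of $Y$ is tracial.
\item If $Y$ is compact and tracial, then there is $z\in Y$ such that every non-empty relatively open subset of $\cl z\cap Y$ is tracial.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). Traces can be pulled back from a quotient, and a trace that vanishes on $\Ped(\cA(V))$ descends to $\cA(Y\setminus V)$.

(ii). Let $\Delta$ be a compact base of $\TG(\cA(Y))$ as above, and let $\cI_\lambda$ be the increasing net of ideals of $\cA(Y)$ given by the complements of the subsets. The traces in $\Delta$ that vanish on $\Ped(\cI_\lambda)$ form a decreasing net of non-empty compact sets. A trace in their intersection has $\overline{\bigcup_\lambda\cI_\lambda}$ in its kernel.

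(iii). Let $\sigma$ be an extreme point of $\Delta$, viewed as a faithful trace on $\cB=\cA(Y)/\ker\sigma$. Let $\cI$ be a non-zero invariant ideal of $\cB$ with approximate unit $(u_\lambda)$. Then $\sigma_\cI(a)=\lim_\lambda\sigma(a^{1/2}u_\lambda a^{1/2})$ defines an invariant trace $\sigma_\cI\le\sigma$, which agrees with $\sigma$ on $\cI$ and vanishes on the annihilator of $\cI$. By extremality $\sigma_\cI=\sigma$, so the annihilator is zero. Hence $\ker\sigma$ is $G$-prime, that is, $\cB=\cA(\cl z\cap Y)$ for some $z\in Y$. Finally, $\sigma$ restricts to a non-zero trace on every non-zero ideal of $\cB$.
\end{proof}

\begin{definition}
Let $F\subseteq Q$ be closed.
\begin{enumerate}
\item $F$ is \emph{locally tracial} if it is non-empty and all its non-empty compact relatively open subsets are tracial.
\item For a compact set $K\subseteq Q$, we call $F$ \emph{$K$-tracial} if every compact relatively open subset of $F$ containing $K\cap F$ is tracial.
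\item An \emph{end} of $F$ is a decreasing sequence of non-empty closed connected subsets of $F$ with empty intersection.
\end{enumerate}
\end{definition}

\noindent A $K$-tracial set meets $K$, since the empty set is not tracial. A compact space has no ends, and the ends of $Q$ are the ends of $\cA$ described in the introduction. A stronger relative of (i), in which all subquotients with compact spectrum are required to have a trace, appears in \cite{MoodieRobert}.

\begin{lemma}\label{lm:connected}
Every $K$-tracial closed set contains a connected locally tracial closed set.
\end{lemma}

\begin{proof}
We first show that the intersection $F$ of a chain $(F_\lambda)$ of $K$-tracial closed sets is $K$-tracial. Let $U\supseteq K\cap F$ be compact and relatively open in $F$. By local compactness there are an open set $V$ and a compact set $L$ with $U\subseteq V\subseteq L$ and $L\cap F=U$. The compact set $(K\cup L)\setminus V$ misses $F$, so it misses $F_\lambda$ eventually. For such $\lambda$, the set $V\cap F_\lambda=L\cap F_\lambda$ is compact, relatively open in $F_\lambda$, and contains $K\cap F_\lambda$. It is therefore tracial. These sets decrease to $U$, which is tracial by Lemma~\ref{lm:basic}~(ii).

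By Zorn's lemma it remains to consider a minimal $K$-tracial closed set $F$. Every proper closed subset $F'$ of $F$ has a non-tracial compact relatively open subset $U(F')\supseteq K\cap F'$. If $F$ were the disjoint union of non-empty closed sets $F'$ and $F''$, then $U(F')\cup U(F'')$ would be a compact relatively open subset of $F$ containing $K\cap F$, and it would not be tracial by Lemma~\ref{lm:basic}~(i). So $F$ is connected. If $U$ were a non-empty, non-tracial, compact relatively open subset of $F$, then $U\cup U(F\setminus U)$ would give the same contradiction.
\end{proof}

\begin{lemma}\label{lm:far}
Suppose that $Q$ is $\sigma$-compact, and let $F$ be a closed set that is locally tracial but not tracial. For every compact $K\subseteq Q$ there is a connected locally tracial closed subset of $F$ that is disjoint from $K$.
\end{lemma}

\begin{proof}
We may assume that $F=Q$. Choose $a\in\cA^+$ and $\ep>0$ such that $W=\{P:\|a+P\|>2\ep\}$ is non-empty and contains $K$. Put
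$$w=(a-2\ep)_+,\qquad L=\{P:\|a+P\|\ge\ep\},\qquad C=Q\setminus W.$$
By Lemma~\ref{lm:connected} it suffices to show that $C$ is $K'$-tracial for some compact set $K'$. Suppose not. Then $C$ is the union of an increasing sequence of non-tracial compact relatively open subsets $C_n\supseteq L\cap C$. The sets $U_n=W\cup C_n=L\cup C_n$ are non-empty, open and compact, hence tracial, and they cover $Q$. As $(a-\ep)_+\in\cA(U_n)$, we have $w\in\Ped(\cA(U_n))$.

A trace in $\TG(\cA(U_n))$ that vanishes at $w$ descends to $\cA(C_n)$, so it is zero. Thus $\tau\mapsto\tau(w)$ is bounded away from zero on a compact base of this cone, and
$$\Delta_n=\{\tau\in\TG(\cA(U_n)):\tau(w)=1\}$$
is compact and non-empty. The inverse limit of the sets $\Delta_n$ under restriction is then non-empty. An element of it is a non-zero invariant trace on $\bigcup_n\Ped(\cA(U_n))$. This union is a dense algebraic ideal of $\cA$ contained in $\Ped(\cA)$, so it equals $\Ped(\cA)$. Hence $Q$ is tracial, contrary to the assumption.
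\end{proof}

\begin{proposition}\label{prop:local}
If $Q$ is $\sigma$-compact, then every locally tracial closed subset of $Q$ without ends is tracial.
\end{proposition}

\begin{proof}
Let $F_0$ be locally tracial but not tracial. Then no closed subset of $F_0$ is tracial. Write $Q=\bigcup_nK_n$ with $K_n$ compact. Lemma~\ref{lm:far} yields, inductively, connected locally tracial closed sets $F_n\subseteq F_{n-1}\setminus K_n$. They form an end of $F_0$.
\end{proof}

\begin{theorem}\label{thm:exist}
Let any group $G$ act on a \Cs{} $\cA$, and suppose that $Q(\cA)$ is $\sigma$-compact and has no ends. Then $\TG(\cA)=\{0\}$ if and only if $\cA$ is the closed union of an increasing sequence of $G$-compact invariant ideals $\cI_n$ with $\TG(\cI_n)=\{0\}$.

If, moreover, $G$ is trivial and $\cA$ is exact, then $\Tl(\cA)\ne\{0\}$ if and only if $\cA\otimes\cK$ is not generated as an ideal by its properly infinite projections.
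\end{theorem}

\begin{proof}
The ``if'' part of the first statement is clear. Suppose that $\TG(\cA)=\{0\}$. By Lemma~\ref{lm:connected} and Proposition~\ref{prop:local}, $Q$ is not $K$-tracial for any $K$. So every compact set lies in a non-tracial compact open set, and this provides the ideals $\cI_n$. In the second statement each non-zero $\cI_n\otimes\cK$ then has a full properly infinite projection by \cite[Theorem 2.15]{R}. Conversely, traces in $\Tl(\cA\otimes\cK)$ vanish on properly infinite projections.
\end{proof}

\section{Invariant traces in the absence of ends}
\label{sec:main}

\noindent To use Proposition~\ref{prop:local} we must find locally tracial sets, and this is where the group enters. For a function $f$ on $G$ and $s\in G$ we write $(s.f)(g)=f(gs)$. A non-zero function $f\colon G\to[0,\infty)$ has the \emph{translate property} if, for all finitely supported real coefficients,
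$$\sum_sc_s\,s.f\ge0\quad\Longrightarrow\quad\sum_sc_s\ge0.$$
It suffices to test rational coefficients, since the $c_s$ may be increased slightly. By \cite[Theorem 7]{Monod}, $G$ has the fixed-point property for cones if and only if every bounded non-zero $f\ge0$ has the translate property. (Inversion in $G$ exchanges left and right translates.)

Call $f\ge0$ \emph{subexponential} if $\limsup_n(\max_{g\in S^n}f(g))^{1/n}\le1$ for all non-empty finite $S\subseteq G$. For $\tau\in\Tl(\cA)$ and $a\in\Ped(\cA)^+$ put $f_{\tau,a}(g)=\tau(\alpha_g(a))$. The trace $\tau$ is locally bounded if all these functions are bounded, and we call it \emph{subexponential} if they all are subexponential. The limit taken in the next proof is modeled on \cite[Lemma 5.7]{R}.

\begin{lemma}\label{lm:subexp}
If $G$ has the fixed-point property for cones, then every non-zero subexponential function $f\ge0$ on $G$ has the translate property.
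\end{lemma}

\begin{proof}
For each finite $S\subseteq G$ there is $g_S$ with $f(g_S)>0$ and $f(g_Ss)\le2f(g_S)$ for all $s\in S$. Otherwise, starting from any $g$ with $f(g)>0$, we could find $s_1,s_2,\ldots\in S$ with $f(gs_1\cdots s_n)>2^nf(g)$ for all $n$. Let $f'$ be a pointwise cluster point of the net $g\mapsto f(g_Sg)/f(g_S)$. Then $0\le f'\le2$ and $f'(1)=1$, so $f'$ has the translate property. Any inequality $\sum c_s\,s.f\ge0$ is inherited by $f'$.
\end{proof}

\noindent Fix a dense subset $D_0$ of $\cA^+$, countable if $\cA$ is separable, and let $D$ consist of the elements $(a-\ep)_+$ with $a\in D_0$ and $\ep>0$ rational. The \emph{support} of $\tau\in\Tl(\cA)$ is the closed set $Q(\cA/\cI)$, where $\cI=\bigcap_g\alpha_g(\ker\tau)$.

\begin{lemma}\label{lm:support}
Let $G$ have the fixed-point property for cones, and let $\tau\in\Tl(\cA)$ be non-zero. If each $f_{\tau,d}$, $d\in D$, is zero or has the translate property, then the support of $\tau$ is locally tracial.
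\end{lemma}

\begin{proof}
Passing to a quotient, assume that the support is $Q$. Let $\cJ$ be a non-zero $G$-compact invariant ideal. Choose $b\in\cJ^+$ and a rational $\delta>0$ such that $(b-3\delta)_+$ is $G$-full in $\cJ$, and choose $a\in D_0$ with $\|a-b\|<\delta$. Then $(a-\delta)_+\in\cJ$, so $e=(a-2\delta)_+$ lies in $D\cap\Ped(\cJ)$. In any quotient where $e$ vanishes, so does $(b-3\delta)_+$. Hence $e$ is $G$-full in $\cJ$. As $\tau$ has full support, $f=f_{\tau,e}$ is non-zero.

By the translate property, $\sum c_s\,s.f\mapsto\sum c_s$ is a well-defined positive functional. By the Hahn--Banach theorem it extends to a positive functional $m$ on the space of real functions whose absolute value is dominated by a finite sum of translates $s.f$. Applying \eqref{eq:dom} to the traces $\tau\circ\alpha_g$, we see that this space contains $f_{\tau,x}$ for all $x\in\Ped(\cJ)^+$. Thus $\sigma(x)=m(f_{\tau,x})$ defines a trace $\sigma\in\Tl(\cJ)$ with $\sigma(\alpha_s(e))=1$ for all $s$. It is locally bounded, again by \eqref{eq:dom}, so $\TG(\cJ)\ne\{0\}$ by \cite[Theorem 3.9]{R}.
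\end{proof}

\begin{lemma}\label{lm:prime}
Let $G$ be a countable group with the fixed-point property for cones, and let $\cA$ be separable. If $\Tl(\cA)$ contains a non-zero subexponential trace $\tau$, then some point of $Q$ has locally tracial closure.
\end{lemma}

\begin{proof}
Disintegrate $\tau$ into characters, \cite[Section 8.8]{Dixmier}. Thus $\tau(a)=\int\tau_x(a)\,d\mu(x)$ for all $a\in\cA^+$, where the $\tau_x$ are non-zero lower semi-continuous traces that generate factor representations. Almost every $\tau_x$ is finite on the countable dense set $D$, so we may assume that all $\tau_x$ lie in $\Tl(\cA)$. Their kernels are prime ideals, so their supports are closures of points.

Fix $d\in D$ and finitely supported rational coefficients with $\sum c_s<0$. Let $X$ be the measurable set of those $x$ for which $f_{\tau_x,d}\ne0$ and $\sum c_s\,s.f_{\tau_x,d}\ge0$. The function $f=\int_Xf_{\tau_x,d}\,d\mu(x)$ satisfies $0\le f\le f_{\tau,d}$ and $\sum c_s\,s.f\ge0$. By Lemma~\ref{lm:subexp} it is zero, so $X$ is a null set. There are only countably many such sets $X$, so Lemma~\ref{lm:support} applies to almost every $\tau_x$.
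\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ be a group with the fixed-point property for cones acting on a \Cs{} $\cA$. Suppose that either
\begin{itemize}
\item[\rm(a)] $Q(\cA)$ is $\sigma$-compact and has no ends, or
\item[\rm(b)] $G$ is countable, $\cA$ is separable, and no $G$-prime quotient of $\cA$ has an end.
\end{itemize}
Then the following conditions are equivalent:
\begin{enumerate}
\item $\Tl(\cA)$ contains a non-zero invariant trace.
\item $\Tl(\cA)$ contains a non-zero locally bounded trace.
\item $\Tl(\cA)$ contains a non-zero subexponential trace.
\end{enumerate}
When they hold, $\Tl(\cA\rtimes_r G)\ne\{0\}$.
\end{theorem}

\begin{proof}
Clearly (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii). Assume (iii). In case (a) the support of the trace is locally tracial by Lemmas~\ref{lm:subexp} and~\ref{lm:support}. In case (b) the closure of some point is locally tracial by Lemma~\ref{lm:prime}. In both cases the set in question has no ends, so it is tracial by Proposition~\ref{prop:local}. This gives (i). The last claim follows from \cite[Lemma 2.14]{R}.
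\end{proof}

\begin{example}
Condition (a) holds when $\cA$ is $G$-compact. It also holds when $\cA$ is $\sigma$-unital and has a $G$-compact invariant ideal $\cI$ such that all connected components of $Q(\cA/\cI)$ are compact, because an end would eventually miss $Q(\cI)$. For countable $G$ and separable $\cA$, condition (b) holds when all $G$-prime quotients are $G$-compact. In particular, it holds whenever $Q(\cA)$ is a $T_1$-space.
\end{example}

\section{Spectral spaces of invariant ideals}
\label{sec:spectral}

\noindent We call a second countable sober space $Q$ \emph{spectral} if its compact open subsets form a base $\cL$ and the intersection of any two of them is compact. We do not require $Q$ to be compact. These are the spectra of the countable distributive lattices with a least element, and the open subsets of $Q$ correspond to the ideals of the lattice $\cL$. The sets $U\setminus V$, with $U,V\in\cL$, form a base of the \emph{patch topology}, cf.\ \cite{Hochster}. This topology is Hausdorff and second countable, each $U\in\cL$ is compact and open in it, and the relation $y\in\cl z$ is closed for it.

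\begin{definition}
Let $E$ be a non-empty set of pairs $(z,y)\in Q\times Q$ with $y\in\cl z$, and put $E(U)=\{y:(z,y)\in E\text{ for some }z\in U\}$. We call $E$ an \emph{escape} if, for every $U\in\cL$,
\begin{enumerate}
\item $E(U)$ is contained in a member of $\cL$, and
\item $E(U)$ is either empty or not contained in $U$.
\end{enumerate}
A closed set $Z$ \emph{contains} the escape if $E\subseteq Z\times Z$.
\end{definition}

\noindent For example, the pairs $(n,n+1)$ form an escape in $\N$ when the open sets are the initial segments. The next result sharpens Proposition~\ref{prop:local}.

\begin{proposition}\label{prop:escape}
Suppose that $Q=Q(\cA)$ is spectral. A closed set $Z$ that is locally tracial but not tracial contains an escape.
\end{proposition}

\begin{proof}
For $V\in\cL$ let $T(V)$ be the set of $z\in V$ such that all non-empty relatively open subsets of $\cl z\cap V$ are tracial. If $V\subseteq V'$, then $V\cap T(V')\subseteq T(V)$. Fix an increasing sequence $(V_n)$ in $\cL$ with union $Q$. We claim that every locally tracial closed set $F$ contains an escape or a point with locally tracial closure.

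Suppose first that for each $U\in\cL$ there is $V\supseteq U$ in $\cL$ with $F\cap U\cap T(V)=\emptyset$. Choose an increasing sequence $(U_n)$ in $\cL$ that covers $Q$ and satisfies $F\cap U_n\cap T(U_{n+1})=\emptyset$. Let $n(z)$ be the least $n$ with $z\in U_n$, and put
$$E=\{(z,y):z\in F,\ y\in\cl z\cap U_{n(z)+1}\}.$$
Then $E\neq\emptyset$ and $E(U_n)\subseteq U_{n+1}$. If $U\in\cL$ meets $F$, then Lemma~\ref{lm:basic}~(iii) gives a point $z\in F\cap T(U)$. Since $z\notin T(U_{n(z)+1})$, the set $\cl z\cap U_{n(z)+1}$ is not contained in $U$. So $E$ is an escape.

Otherwise there are $U\in\cL$ and points $z_n\in F\cap U\cap T(U\cup V_n)$. After passing to a subsequence, $z_n$ converges to some $z\in F\cap U$ in the patch topology. A non-empty compact relatively open subset of $\cl z$ has the form $W\cap\cl z$ with $z\in W\in\cL$. For large $n$ we have $z_n\in T(W)$, so the sets $W\cap\overline{\{z_n:n\ge k\}}$ are tracial for all $k$. Their intersection is $W\cap\cl z$, because a member of $\cL$ contains almost all $z_n$ if it contains $z$, and only finitely many terms of the sequence otherwise. By Lemma~\ref{lm:basic}~(ii), $\cl z$ is locally tracial. This proves the claim.

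Suppose now that $Z$ contains no escape. Using the claim and Lemma~\ref{lm:far} in turn, we find points $z_k\in Z$ with locally tracial closures such that $z_{k+1}\in\cl{z_k}\setminus V_k$. Each member of $\cL$ contains only finitely many terms of this sequence. So the pairs $(z_k,z_{k+1})$ form an escape, a contradiction.
\end{proof}

\noindent We turn to counterexamples. A commutative monoid $M$ is \emph{conical} if $a+b=0$ implies $a=b=0$. It has \emph{refinement} if, whenever $a_1+a_2=b_1+b_2$, there is a $2\times2$ matrix over $M$ with row sums $a_i$ and column sums $b_j$. An \emph{order ideal} is a submonoid that contains all summands of its elements. By a \emph{state} we mean any additive map $M\to[0,\infty)$.

The next lemma is an equivariant variant of the realization of refinement monoids by group actions in \cite[Chapter 4]{Wehrung}.

\begin{lemma}\label{lm:realize}
Let a countable group $G$ act on a countable conical refinement monoid $M$. There is a separable exact \Cs{} $\cA$ with an action of $G$, generated as an ideal by its projections, such that:
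\begin{enumerate}
\item The lattice of invariant ideals of $\cA$ is isomorphic to the lattice of invariant order ideals of $M$.
\item If $M$ has a non-zero state that is bounded on each orbit, then $\Tl(\cA)$ contains a non-zero locally bounded trace.
\item If $M$ has no non-zero invariant state, then $\TG(\cA)=\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{V-measure} on a totally disconnected compact metrizable space is a finitely additive $M$-valued function $\mu$ on the clopen sets that vanishes only at $\emptyset$, and such that each decomposition $\mu(b)=m_1+m_2$ comes from a clopen partition of $b$. By Dobbertin's theorem, \cite{Dobbertin}, \cite[Section 4.6]{Wehrung}, each $m\in M$ is the total mass of a V-measure on some space $Y_m$, which is unique up to measure preserving homeomorphism.

Let $(Y,\mu)$ be the disjoint union of countably infinitely many copies of each $Y_m$. Let $g\in G$, and let $b,b'\subseteq Y$ be compact open sets with $\mu(b')=g.\mu(b)$. By uniqueness there is a homeomorphism $\theta\colon b\to b'$ with $\mu(\theta(c))=g.\mu(c)$ for all compact open $c$. The complement of any compact set contains compact open sets of every mass. So a back-and-forth argument extends $\theta$ to a homeomorphism of $Y$ with the same property.

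Let $\Gamma$ be the free group with one generator for each such triple $(g,b,b')$ and two further generators. The generator of a triple acts on $Y$ by $\theta$ and is sent to $g$ by a homomorphism $\pi\colon\Gamma\to G$. The two further generators act trivially and are sent to $1$. Embed $\Gamma$ in $SO(3)$. The two further generators generate a dense subgroup, since proper closed subgroups of $SO(3)$ are virtually abelian. On $\Omega=G\times Y\times SO(3)$ consider the commuting actions
$$\gamma.(h,y,k)=(\pi(\gamma)h,\gamma y,\gamma k),\qquad g.(h,y,k)=(hg^{-1},y,k),$$
and put $\cA=C_0(\Omega)\rtimes_r\Gamma$. This algebra is separable and exact, and $G$ acts on it.

(i). Since $\Gamma$ is exact and acts freely, the ideals of $\cA$ correspond to the $\Gamma$-invariant open subsets of $\Omega$, \cite[Theorem 1.16]{Sierakowski}. Those that also are $G$-invariant are the sets $G\times O\times SO(3)$ with $O\subseteq Y$ open and $\Gamma$-invariant. The map $O\mapsto\{\mu(b):b\subseteq O\}$ is a bijection onto the invariant order ideals, with inverse $N\mapsto\bigcup\{b:\mu(b)\in N\}$.

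(ii). Let $p_{h,b}$ be the indicator function of $\{h\}\times b\times SO(3)$. These projections generate $\Ped(\cA)$ as an algebraic ideal, and $\alpha_g(p_{h,b})=p_{hg^{-1},b}$. A state $\sigma$ defines a $\Gamma$-invariant Radon measure on $\Omega$, whose restriction to $\{h\}\times Y\times SO(3)$ is the product of $b\mapsto\sigma(h^{-1}.\mu(b))$ with Haar measure. This gives $\tau\in\Tl(\cA)$ with $\tau(p_{h,b})=\sigma(h^{-1}.\mu(b))$. If $\sigma$ is bounded on each orbit, then $\tau$ is bounded on the orbit of each $p_{h,b}$, and hence locally bounded.

(iii). If $\mu(b')=g.\mu(b)$, then $p_{1,b}$ is equivalent to $p_{g,b'}$. So each $\tau\in\TG(\cA)$ gives a well-defined invariant state $\mu(b)\mapsto\tau(p_{1,b})$, which is zero only if $\tau$ is.
\end{proof}

\noindent For functions on $G$ we write $f=O(h)$ if $|f|\le Ch$ everywhere for some constant $C$, and $f\asymp h$ if $C^{-1}h\le f\le Ch$. Call a set $\cF$ of real functions on $G$ \emph{admissible} if it is a countable unital $\Q$-algebra that is invariant under $f\mapsto s.f$ and contains the point masses $\delta_g$ and the inverses of its strictly positive members. When $G$ is countable, every countable set of functions lies in an admissible one.

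\begin{proposition}\label{prop:counter}
Let $Q$ be a spectral space with a point $z_0$ whose closure contains an escape, and let $G$ be any countably infinite group. Then $G$ acts on a separable exact \Cs{} $\cA$ with $Q(\cA)\cong Q$ in such a way that $\Tl(\cA)$ contains a non-zero locally bounded trace, while $\TG(\cA)=\{0\}$.
\end{proposition}

\begin{proof}
We construct a monoid to which Lemma~\ref{lm:realize} applies.

\smallskip\noindent\emph{Functions on the escape.} The patch closure of an escape is an escape, so let $E$ be a patch closed escape in $\cl{z_0}$, equipped with the patch topology. For $U\in\cL$ the sets
$$E_U=\{(z,y)\in E:z\in U\},\qquad\partial U=\{(z,y)\in E:z\in U,\ y\notin U\}$$
are compact and open in $E$. Call $U$ \emph{active} if $E_U\ne\emptyset$. In that case $\partial U\ne\emptyset$ and $z_0\in U$. Let $\Lambda$ be the countable $\Q$-vector space of locally constant, compactly supported functions $E\to\Q$. Let $X(U)$ consist of those $x\in\Lambda$ that vanish off $E_U$ and are strictly positive on $\partial U$. No sign is prescribed on $E_U\setminus\partial U$. Then $X(U)+X(V)\subseteq X(U\cup V)$, and $X(U)=\{0\}$ if $U$ is not active.

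The union $X^+$ of the sets $X(U)$, with $U$ active, is a convex cone that does not contain $0$. So for each finite subset of $X^+$ there is a linear functional $\Lambda\to\Q$ that is strictly positive on it. Enumerate $\Lambda=\{\xi_1,\xi_2,\dots\}$, and choose functionals $\rho_k$ such that, for $i\le k$, we have $|\rho_k(\xi_i)|\le1$, and $\rho_k(\xi_i)>0$ if $\xi_i\in X^+$. Choose numbers $t_k\ge1$ with $t_{k+1}\ge2t_k$ and
$$t_k\min\{\rho_k(\xi_i),\rho_{k+1}(\xi_i)\}\ge k\qquad(i\le k,\ \xi_i\in X^+).$$
Put $\lambda_t=\rho_1$ for $0\le t\le t_1$, put $\lambda_{t_k}=\rho_k$, and interpolate linearly. For fixed $x$ the function $t\mapsto\lambda_t(x)$ is bounded, and for large $t$ its slope is at most $4/t$ in absolute value. If $x\in X^+$, then $t\lambda_t(x)\to\infty$.

\smallskip\noindent\emph{Functions on the group.} Enumerate $G=\{g_1,g_2,\dots\}$, and let $\ell$ be the word length in which $g_i^{\pm1}$ has weight $i$. It is a proper length function, and $\eta=1/(1+\ell)$ satisfies $\sum_g\eta(g)=\infty$ and $s.\eta\asymp\eta$ for all $s\in G$. Put $\hat x(g)=\lambda_{\ell(g)}(x)$. The map $x\mapsto\hat x$ is linear, each $\hat x$ is bounded, and
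\begin{equation}\label{eq:hat}
s.\hat x-\hat x=O(\eta)\quad(x\in\Lambda,\ s\in G),\qquad\lim_{g\to\infty}\hat x(g)/\eta(g)=\infty\quad(x\in X^+).
\end{equation}
Fix an admissible $\cF$ that contains $\eta$ and all $\hat x$, and put
$$N=\{(x,f)\in\Lambda\times\cF:f-\hat x=O(\eta)\}.$$

\smallskip\noindent\emph{The monoid.} Let $M$ consist of the triples $(U,x,f)$ with $U\in\cL$, $x\in X(U)$ and $(x,f)\in N$, such that $f=0$ if $z_0\notin U$, and $\inf f/\eta>0$ if $z_0\in U$. With
$$(U,x,f)+(V,x',f')=(U\cup V,x+x',f+f'),\qquad s.(U,x,f)=(U,x,s.f),$$
this is a countable conical monoid with an action of $G$. If $U$ is active, then $f/\eta\to\infty$ by \eqref{eq:hat}, so the condition $\inf f/\eta>0$ just says that $f$ is strictly positive. If $z_0\in U$ and $U$ is not active, then the conditions say that $x=0$ and $f\asymp\eta$. Every pair $(U,x)$ with $x\in X(U)$ occurs in a triple: if $z_0\in U$, take $f=\hat x+C\eta$ for a large integer $C$. The state $(U,x,f)\mapsto f(1)$ is non-zero and bounded on each orbit.

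Let $(V,x',f')\in M$ with $z_0\in V$, and let $(x,f)\in N$ with $x$ supported in $E_V$. Then
\begin{equation}\label{eq:large}
(V,nx'-x,nf'-f)\in M\quad\text{for all large }n.
\end{equation}
Indeed, $nx'-x\in X(V)$ for $n\ge n_0$, say. If $V$ is not active, then $f=O(\eta)$ and $f'\asymp\eta$. If $V$ is active, then $n_0f'-f$ is strictly positive off a finite set, and increasing $n$ takes care of that set.

It follows that $(U,x,f)$ is a summand of a multiple of $(V,x',f')$ if and only if $U\subseteq V$; the case $z_0\notin V$ is trivial. So the order ideals of $M$ are the preimages of the ideals of $\cL$, and they are all invariant. By \eqref{eq:large} the image of $M$ in $N$ generates $N$. Two triples with the same image become equal when a triple with large first entry is added. Hence $N$ is the Grothendieck group of $M$.

\smallskip\noindent\emph{Refinement.} Suppose that $\sum_{i=1}^2(U_i,x_i,f_i)=\sum_{j=1}^2(V_j,x'_j,f'_j)$, and put $W_{ij}=U_i\cap V_j$. We first find $x_{ij}\in X(W_{ij})$ with row sums $x_i$ and column sums $x'_j$. All the data are constant on the cells of a finite clopen partition of $E_{U_1\cup U_2}$, so we may work at a single point $(z,y)\in E$. Recall that every open set containing $y$ contains $z$.

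If $z\notin U_i$ for some $i$, let row $i$ be zero and let the other row be $(x'_1,x'_2)$. This works because, in that other row, the set in column $j$ contains $z$, respectively $y$, exactly when $V_j$ does. The case $z\notin V_j$ is symmetric. So let $z$ lie in all $W_{ij}$. If $y$ lies in none of them, then all $x_i$ and $x_j'$ are strictly positive, and we take $x_{ij}=x_ix'_j/(x_1+x_2)$. Otherwise we may assume that $y\in W_{11}$. Let $x_{22}$ be a small positive rational number; this determines the other entries. If $y\notin W_{21}$, then $y\notin U_2$, so $x_2>0$ and hence $x_{21}=x_2-x_{22}>0$. The same applies to $x_{12}$, and there is no condition on $x_{11}$.

Next we find $f_{ij}$. If $z_0\notin U_i$ for some $i$, then row $i$ of $(x_{ij})$ vanishes, and we let row $i$ of $(f_{ij})$ be zero and the other row be $(f'_1,f'_2)$. Columns are treated likewise. So let $z_0$ lie in all $W_{ij}$. If no $W_{ij}$ is active, take
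\begin{equation}\label{eq:product}
f_{ij}=f_if'_j/(f_1+f_2).
\end{equation}
Otherwise we may assume that $W_{11}$ is active. Any $f_{22}$ with $(x_{22},f_{22})\in N$ determines the other entries, and then all $(x_{ij},f_{ij})$ lie in $N$. If $W_{22}$ is not active, take $f_{22}=c\eta$, with $c>0$ rational and so small that $2c\eta\le f_2,f'_2$. If $W_{22}$ is active, take $f_{22}=\hat x_{22}-C\eta$, with an integer $C$ so large that $f_{12},f_{21}\ge\eta$. This is possible since $\hat x_{12}/\eta$ and $\hat x_{21}/\eta$ are bounded below. In both cases \eqref{eq:hat} shows that all four quotients $f_{ij}/\eta$ are bounded below by a positive constant off a finite set. On that finite set redefine the entries by \eqref{eq:product}. The triples $(W_{ij},x_{ij},f_{ij})$ form the required matrix.

\smallskip\noindent\emph{Invariant states.} Let $\sigma$ be an invariant state, extended to a $\Q$-linear map on $N$. Fix $m=(V,x',f')\in M$ with $V$ active, and let $h\in\cF$ satisfy $h=O(\eta)$. If $h\ge0$, then $(V,x',f'+nh)\in M$ for all $n\geq 1$, so $\sigma(0,h)\ge0$. If $h<f'$ everywhere, then $(V,x',f'-h)\in M$, so $\sigma(0,h)\le\sigma(m)$.

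By invariance $\sigma(0,\delta_g)$ does not depend on $g$. Since $\sum_gf'(g)=\infty$, the upper bound forces it to be zero. For each $n$ we have $n\eta<f'$ off a finite set, and therefore $n\sigma(0,\eta)\le\sigma(m)$. Hence $\sigma(0,h)=0$ for all $h=O(\eta)$ in $\cF$. Thus $\sigma(x,f)=\rho(x)$ for a $\Q$-linear map $\rho$ on $\Lambda$, which is non-negative on every $X(U)$. Given $x\in\Lambda$, choose $U\in\cL$ such that $y\in U$ for all $(z,y)$ in the support of $x$. Then $1_{E_U}+nx\in X(U)$ for all integers $n$, so $\rho(x)=0$. Hence $\sigma=0$.

Now apply Lemma~\ref{lm:realize}. The sober spaces $Q(\cA)$ and $Q$ have isomorphic lattices of open sets, so they are homeomorphic.
\end{proof}

\begin{proposition}\label{prop:group}
Let $Q$ be a non-empty spectral space, and let $G$ be a group without the fixed-point property for cones. Then $G$ acts on an exact \Cs{} $\cA$ with $Q(\cA)\cong Q$ in such a way that $\Tl(\cA)$ contains a non-zero locally bounded trace, while $\TG(\cA)=\{0\}$. The algebra contains a non-zero projection, and it is separable if $G$ is countable.
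\end{proposition}

\begin{proof}
There are a bounded non-zero $f\ge0$ and rational $c_s$ with $\sum c_s\,s.f\ge0$ and $\sum c_s<0$. After a left translation, $f(1)>0$. Let $S$ be a finite symmetric set containing all $s$ with $c_s\ne0$, and restrict $f$ to the subgroup $H$ generated by $S$. Put $Pu=|S|^{-1}\sum_{s\in S}s.u$ and $w=\sum_{n\ge0}2^{-n}P^nf$. Then $w$ is bounded and strictly positive on $H$, and $w=f+\frac12Pw$. In particular $f\le w$, and $s.w\asymp w$ for all $s\in H$.

Fix $z_0\in Q$ and an admissible set $\cF$ of functions on $H$ containing $f$ and $w$. Let $M$ be the conical monoid of pairs $(U,u)\in\cL\times\cF$ with $u=0$ if $z_0\notin U$, and $u\asymp w$ if $z_0\in U$. It has refinement: use the sets $U_i\cap V_j$ and formula \eqref{eq:product}, with $0/0=0$. As before, $H$ acts on $M$, the order ideals are invariant and correspond to the ideals of $\cL$, and the state $(U,u)\mapsto u(1)$ is bounded on each orbit. The Grothendieck group is $\{u\in\cF:u=O(w)\}$.

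Let $\sigma$ be an invariant state, extended to that group. It is non-negative on each $u\ge0$, since $w+nu\asymp w$ for all $n\ge 1$. So $\sigma(f)\ge0$ and $(\sum c_s)\sigma(f)\ge0$, whence $\sigma(w)=2\sigma(f)=0$ and $\sigma=0$.

Lemma~\ref{lm:realize} now gives an action of $H$ on a \Cs{} $\cB$ with the required properties. Let $\cA=\bigoplus_{G/H}\cB$ carry the induced action of $G$. Its invariant ideals and invariant traces correspond to the $H$-invariant ones of $\cB$. A locally bounded trace on $\cB$, extended by zero on the other summands, is locally bounded on $\cA$, because $\Ped(\cA)$ is the algebraic direct sum of the copies of $\Ped(\cB)$.
\end{proof}

\begin{theorem}\label{thm:exact}
The following conditions are equivalent for a countably infinite group $G$ and a non-empty spectral space $Q$:
\begin{enumerate}
\item Whenever $G$ acts on a separable \Cs{} $\cA$ with $Q(\cA)\cong Q$, and $\Tl(\cA)$ contains a non-zero locally bounded trace, it contains a non-zero invariant trace.
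\item $G$ has the fixed-point property for cones, and no closure of a point of $Q$ contains an escape.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii) follows from Propositions~\ref{prop:counter} and~\ref{prop:group}, and (ii) $\Rightarrow$ (i) from Lemma~\ref{lm:prime} and Proposition~\ref{prop:escape}.
\end{proof}

\noindent When $Q$ is a point, the algebra of Proposition~\ref{prop:group} is $G$-compact, and each of its non-zero projections generates the Pedersen ideal as an invariant algebraic ideal. Such a projection therefore cannot be normalized by an invariant trace, although some trace is non-zero and bounded on its orbit. This answers the questions that follow Theorem~3.9 and Corollary~3.13 in \cite{R}.

\begin{corollary}
Each of \cite[Theorem 3.9]{R} and \cite[Corollary 3.13]{R} holds for a given group if and only if that group has the fixed-point property for cones.
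\end{corollary}

\begin{remark}
Suppose that the spectral space $Q$ is locally Noetherian. Then every closed set with an end $(F_n)$ contains an escape, so the condition on ends in Theorem~\ref{thm:main}~(b) is necessary for Theorem~\ref{thm:exact}~(i).

Indeed, call two points comparable if one lies in the closure of the other. Since $F_n$ locally has finitely many irreducible components, the equivalence relation on $F_n$ generated by comparability has open classes, and hence only one class. Joining a point of $F_n$ to a point of $F_{n+1}$ inside $F_n$, for each $n$, we get a sequence $(z_k)$ in which consecutive terms are comparable and which eventually leaves every compact set. If $z_k$ is the last term in some $U\in\cL$, then $z_{k+1}\in\cl{z_k}$. So the pairs $(z_k,z_{k+1})$ with $z_{k+1}\in\cl{z_k}$ form an escape.
\end{remark}

\noindent Ends can also obstruct invariant traces outside the spectral setting.

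\begin{example}
Let $X$ be a connected, non-compact, second countable, locally compact Hausdorff space. Let $Q$ be obtained by adding to $X$ a point that is open and dense. We show that condition (i) of Theorem~\ref{thm:exact} fails for $Q$ and every countably infinite group $G$.

The algebra $\cB=C_0(X)\otimes\cO_2$ has $\Tl(\cB)=\{0\}$. As $X$ has no non-empty compact open subset, $\cB$ embeds in $\mathcal C=C_0((0,1],\cO_2)$ by \cite[Theorem A]{Gabe}. The cone $\mathcal C$ is quasidiagonal, \cite{Voiculescu}. So there are asymptotically multiplicative, asymptotically isometric, completely positive contractions $\psi_n$ from $\mathcal C$ into mutually orthogonal corners of the universal UHF-algebra $\cD$. Let $(\rho_t)$ be a homotopy of endomorphisms of $\mathcal C$ from $0$ to the identity. In the spirit of \cite{DP}, the formula
$$\varphi_{n+t}=\psi_n\circ\rho_{1-t}+\psi_{n+1}+\psi_{n+2}\circ\rho_t,\qquad0\le t\le1,$$
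defines a point-norm continuous path of maps with the same asymptotic properties.

Let $\ell$ be a proper length function on $G$, fix $b_0\in\cB^+$ of norm one, and define $\Phi\colon\cB\to\ell^\infty(G,\cD)$ by $\Phi(b)(g)=\varphi_{r(\ell(g))}(b)$. Here $r$ increases to infinity so slowly that $s.\Phi(b)-\Phi(b)\in c_0(G,\cD)$ for all $s$ and $b$, and that $a=(\Phi(b_0)-\frac12)_+$ satisfies $\sum_g\mathrm{tr}(a(g))=\infty$. The first requirement can be met because $\cB$ is separable. The second can be met because $\mathrm{tr}((\varphi_t(b_0)-\frac12)_+)$ is continuous in $t$ and strictly positive for large $t$.

Now $\cA=c_0(G,\cD)+\Phi(\cB)$ is an invariant sub-\Cs{} of $\ell^\infty(G,\cD)$. The ideal $c_0(G,\cD)$ is essential and $G$-simple, and the quotient is $\cB$ with the trivial action. Hence $Q(\cA)\cong Q$. The trace $x\mapsto\mathrm{tr}(x(1))$ is bounded. A trace in $\TG(\cA)$ restricts to a multiple of $x\mapsto\sum_g\mathrm{tr}(x(g))$ on the ideal, and this multiple is zero since $a\in\Ped(\cA)$. So the trace descends to $\cB$, and it vanishes.
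\end{example}

\section{The general existence problem}
\label{sec:general}

\noindent We end by asking what can be said with no assumption on the group or on ends. For self-adjoint $a,b\in\Ped(\cA)$, write $a\preceq b$ if $b-a$ is the sum of a positive element and finitely many elements $x^*x-\alpha_g(xx^*)$, where $g\in G$ and $x^*x\in\Ped(\cA)$. This is a finite, equivariant form of the relation of Cuntz and Pedersen, \cite{CP}, and a standard separation argument applies to it.

\begin{proposition}\label{prop:HB}
Let any group $G$ act on $\cA$, and let $u_1,u_2,\ldots\in\Ped(\cA)^+$ generate $\cA$ as an invariant ideal. Then $\TG(\cA)=\{0\}$ if and only if, for every $k$ and every sequence of numbers $\delta_n>0$, there is $N$ with $u_k\preceq\sum_{n\le N}\delta_nu_n$.
\end{proposition}

\begin{proof}
If $\tau\in\TG(\cA)$ is non-zero, then $\tau(u_k)>0$ for some $k$, and the condition fails when $\sum_n\delta_n\tau(u_n)<\tau(u_k)$. Conversely, let it fail for $k$ and $(\delta_n)$. Let $C$ be the set of self-adjoint $a\in\Ped(\cA)$ with $a\preceq\sum_{n\le N}\delta_nu_n$ for some $N$. This set is convex, it is absorbing by \cite[Corollary 2.5]{R}, and it does not contain $u_k$. By the Hahn--Banach theorem there is a real linear functional $\tau$ with $\tau\le1$ on $C$ and $\tau(u_k)\ge1$. As $C$ contains the cone $\{a:a\preceq0\}$, we have $\tau\le0$ on that cone. So $\tau$ is a positive invariant trace.
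\end{proof}

\noindent The quantifier over sequences cannot be traded for countably many Borel conditions. Give the set of ideals of a separable \Cs{} the Borel structure generated by the maps $\cI\mapsto\|a+\cI\|$.

\begin{theorem}\label{thm:borel}
There is a separable AF-algebra $\cB$ for which the set of ideals $\cI$ with $\Tl(\cB/\cI)\ne\{0\}$ is not Borel. In fact, every analytic set is Borel reducible to it.
\end{theorem}

\begin{proof}
Consider the graph with vertices $(s,j,k)$, where $s$ is a finite sequence of non-negative integers, $j\ge1$ and $k\ge0$. Let $(s,0,k)$ be another name for $(sk,1,0)$, where $sk$ is $s$ followed by $k$. Each vertex $(s,j,k)$ emits two edges, one to $(s,j,k+1)$ and one to $(s,j-1,k)$. The graph has no cycles, so its \Cs{} $\cB$ is AF, \cite{KPR}. By the description of its monoid of projections in \cite{AMP}, evaluation at the vertex projections identifies $\Tl(\cB)$ with the set of functions $u$ from the vertices to $[0,\infty)$ such that
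\begin{equation}\label{eq:graph}
u(s,j,k)=u(s,j,k+1)+u(s,j-1,k),\qquad j\ge1.
\end{equation}
This equation gives $\sum_ku(s,j,k)\le u(s,j+1,0)<\infty$, so $u(s,j,k)\to0$ as $k\to\infty$. Hence \eqref{eq:graph} is equivalent to
\begin{equation}\label{eq:sum}
u(s,j,k)=\sum_{l\ge k}u(s,j-1,l),\qquad j\ge1.
\end{equation}

For a tree $T$ of finite sequences, let $\cI_T$ be the ideal generated by the vertex projections with $s\notin T$. The functions $T\mapsto\|a+\cI_T\|$ are upper semi-continuous, so $T\mapsto\cI_T$ is Borel. The trees with an infinite branch form a complete analytic set, \cite[Theorem 27.1]{Kechris}. It therefore suffices to show that $T$ has an infinite branch if and only if \eqref{eq:sum} has a non-zero solution that vanishes whenever $s\notin T$.

Given such a solution, \eqref{eq:sum} shows that $u(s,1,0)>0$ for some $s$. Since $u(s,1,0)=\sum_lu(sl,1,0)$, we can extend $s$ indefinitely inside $T$. Conversely, given a branch, let $u(s,0,k)$ be $1$ if $sk$ lies on the branch and $0$ otherwise, and define $u(s,j,k)$ for $j\ge1$ by \eqref{eq:sum}. All the sums are finite. Moreover, $u(s,1,0)$ is $1$ on the branch and $0$ off it, so the definition is consistent with the two names of a vertex. This is the required solution.
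\end{proof}

\noindent Let a countably infinite group act trivially on $\cB/\cI_T$, and take the direct sum with a fixed algebra from Proposition~\ref{prop:counter}. The result always has a non-zero locally bounded trace, and it has a non-zero invariant trace precisely when $T$ has an infinite branch. So the problem remains non-Borel when one assumes everything in \cite[Theorem 3.9]{R} except $G$-compactness.

{\small
\begin{thebibliography}{99}

\bibitem{AMP} P.~Ara, M.~A.~Moreno, and E.~Pardo, \emph{Nonstable $K$-theory for graph algebras}, Algebr. Represent. Theory \textbf{10} (2007), 157--178.

\bibitem{CP} J.~Cuntz and G.~K.~Pedersen, \emph{Equivalence and traces on $C^*$-algebras}, J. Funct. Anal. \textbf{33} (1979), 135--164.

\bibitem{DP} M.~Dadarlat and U.~Pennig, \emph{Deformations of nilpotent groups and homotopy symmetric $C^*$-algebras}, Math. Ann. \textbf{367} (2017), 121--134.

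\bibitem{Dixmier} J.~Dixmier, \emph{$C^*$-algebras}, North-Holland, 1977.

\bibitem{Dobbertin} H.~Dobbertin, \emph{Refinement monoids, Vaught monoids, and Boolean algebras}, Math. Ann. \textbf{265} (1983), 473--488.

\bibitem{Gabe} J.~Gabe, \emph{Traceless AF embeddings and unsuspended $E$-theory}, Geom. Funct. Anal. \textbf{30} (2020), 323--333.

\bibitem{Hochster} M.~Hochster, \emph{Prime ideal structure in commutative rings}, Trans. Amer. Math. Soc. \textbf{142} (1969), 43--60.

\bibitem{Kechris} A.~S.~Kechris, \emph{Classical descriptive set theory}, Springer, 1995.

\bibitem{KMR} J.~Kellerhals, N.~Monod, and M.~R\o rdam, \emph{Non-supramenable groups acting on locally compact spaces}, Doc. Math. \textbf{18} (2013), 1597--1626.

\bibitem{KPR} A.~Kumjian, D.~Pask, and I.~Raeburn, \emph{Cuntz--Krieger algebras of directed graphs}, Pacific J. Math. \textbf{184} (1998), 161--174.

\bibitem{MR} H.~Matui and M.~R\o rdam, \emph{Universal properties of group actions on locally compact spaces}, J. Funct. Anal. \textbf{268} (2015), 3601--3648.

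\bibitem{Monod} N.~Monod, \emph{Fixed points in convex cones}, Trans. Amer. Math. Soc. Ser. B \textbf{4} (2017), 68--93.

\bibitem{MoodieRobert} M.~Moodie and L.~Robert, \emph{Cones of traces arising from AF $C^*$-algebras}, arXiv:2009.09033.

\bibitem{R} M.~R\o rdam, \emph{Fixed-points in the cone of traces on a $C^*$-algebra}, arXiv:1803.11075.

\bibitem{Sierakowski} A.~Sierakowski, \emph{The ideal structure of reduced crossed products}, arXiv:0804.3772.

\bibitem{Voiculescu} D.~Voiculescu, \emph{A note on quasi-diagonal $C^*$-algebras and homotopy}, Duke Math. J. \textbf{62} (1991), 267--271.

\bibitem{Wehrung} F.~Wehrung, \emph{Refinement monoids, equidecomposability types, and Boolean inverse semigroups}, Lecture Notes in Math., vol.~2188, Springer, 2017.

\end{thebibliography}}

\end{document}
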